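\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\bbbC}{\mathbb{C}}
\newcommand{\bbbZ}{\mathbb{Z}}
\newtheorem{prop}{Proposition}

\title{Classification of quantisation ideals of nonabelian Bogoyavlensky hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study which commutation relations can be imposed on an integrable lattice whose variables generate a free algebra $\gA=\bbbC\langle u_n;\,n\in\bbbZ\rangle$. Following Mikhailov \cite{M}, a two-sided ideal $\gJ$ is a {\em quantisation ideal} for a derivation $\partial$ if it is {\em stable}, $\partial\gJ\subseteq\gJ$, and ordered monomials form a basis of $\gA/\gJ$. The known classifications for lattices start from a quadratic ansatz and cover the first one or two equations of a hierarchy. In this paper we treat every equation of the Volterra and Bogoyavlensky hierarchies, and allow relations of any degree within each segment of the lattice. We also find all quasi-commutative quantisations of every equation of the modified hierarchies. Among them are new non-deformation quantisations, attached to roots of unity of every order.

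Fix $N,\ell\ge1$. Call a word $u_{\alpha_1}\cdots u_{\alpha_\ell}$ {\em admissible} if $\alpha_{s+1}\ge\alpha_s-N$ for all $s$. Let $Y_n$ be the sum of the admissible words of length $\ell$ with $\alpha_1>n-N$ and $\alpha_\ell\le n$. Our systems are the $\ell$-th flow of the Bogoyavlensky hierarchy (i) and its modification (ii):
\begin{equation}\label{flow}
({\rm i})\ \ \partial_\ell u_n=Y_{n+N}\,u_n-u_nY_{n-1},\qquad
({\rm ii})\ \ \partial_\ell v_n=Y_n\,v_n-v_nY_{n-1}.
\end{equation}
System (i) is the Lax equation $\partial_\ell L=[(L^{(N+1)\ell})_{\ge0},L]$ for $L=S+uS^{-N}$, where $S$ is the shift \cite{B,CW}. For $\ell=1$ it is the $N$--chain, and for $N=1$ it is the Volterra hierarchy. System (ii) is defined on $\gB=\bbbC\langle v_n;\,n\in\bbbZ\rangle$, with $u_n=v_{n+N}\cdots v_{n+1}v_n$, and it implies (i).\footnote{The flows (ii) commute because the flows (i) do. Indeed, $[\partial_k,\partial_\ell]v_n=G_nv_n-v_nG_{n-1}$ with $G_n=S^n(G_0)\in\gA$ homogeneous of degree $k+\ell$. Then $G_{n+N}u_n=u_nG_{n-1}$, and comparing the largest sums of indices gives $G_0=0$.} For $N=2$, $\ell=1$ it is the modified chain of \cite{M}.

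The ansatz of \cite{M} is the quasi-commutative ideal
\[
\gJ_\omega=\langle u_iu_j-\omega_{ij}u_ju_i\,;\ i<j\rangle,\qquad \omega_{ij}\in\bbbC^*,
\]
and we put $\omega_{ji}=\omega_{ij}^{-1}$, $\omega_{ii}=1$. Mikhailov found the ideals of this form that are stable under (\ref{flow})(i) for $\ell=1$ and for $(N,\ell)=(1,2)$. Two families appear, each with a parameter $\omega\in\bbbC^*$:
\[
\begin{array}{lll}
{\rm (a)}&\omega_{ij}=\omega\ \ (0<j-i\le N),&\omega_{ij}=1\ \ (j-i>N);\\[2pt]
{\rm (b)}&N=1,\quad \omega_{n,n+1}=(-1)^n\omega,&\omega_{ij}=-1\ \ (j-i>1).
\end{array}
\]
Relations (a) were known from the quantum inverse scattering method, through the work of Inoue and Hikami (see the references in \cite{CMW1,CMW3}). Carpentier, Mikhailov and Wang proved that (a) is stable for all $\ell$, in \cite{CMW1} for $N=1$ and in \cite[Theorem 13]{CMW3} for all $N$. They also proved that (b) is stable for all even $\ell$ \cite{CMW1}. Those theorems leave open whether other quantisations exist.

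Call an ideal $\gJ$ {\em segmental} if, for all $i\le j$, the subalgebra of $\gA/\gJ$ generated by $u_i,\dots,u_j$ has a basis of increasing monomials $u_i^{k_i}\cdots u_j^{k_j}$ and also a basis of decreasing monomials $u_j^{k_j}\cdots u_i^{k_i}$. We assume neither shift invariance, nor a bound on the degrees of the relations, nor commutativity of distant variables. The class contains all $\gJ_\omega$, and all ideals for which the segments generate iterated Ore extensions (with automorphisms) in these variables.

Asking for both orders replaces the condition $\omega_{ij}\ne0$, and cannot be omitted. Every word in (\ref{flow})(i) has a factor $u_ju_i$ with $0<j-i\le N$, so any ideal containing these products is stable.

\begin{prop}\label{main}
Let $N,\ell\ge1$. A segmental ideal is stable under the flow {\rm(\ref{flow})(i)} if and only if it is an ideal $\gJ_\omega$ of type {\rm(a)}, or $N=1$, $\ell$ is even and it is an ideal $\gJ_\omega$ of type {\rm(b)}.
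\end{prop}

Thus a single flow forces the quadratic ansatz, and the non-deformation quantisation (b) has no segmental analogue for $N\ge2$.

The modified hierarchy has many more quantisations. Let $C_{rs}=2\delta_{r,s}-\delta_{r,s+1}-\delta_{r,s-1}$, $r,s\in\bbbZ_{N+1}$, be the Cartan matrix of type $A_N^{(1)}$.

\begin{prop}\label{mod}
The ideal $\langle v_iv_j-q_{ij}v_jv_i\,;\ i<j\rangle\subset\gB$, $q_{ij}\in\bbbC^*$, is stable under the flow {\rm(\ref{flow})(ii)} if and only if $q_{ij}=a_{ij}$ for all $i<j$, where the matrix $a$ has indices in $\bbbZ_{N+1}$ and satisfies
\begin{equation}\label{cartan}
a_{rs}a_{sr}=a_{rr}^{\,C_{rs}},\qquad \zeta_r^{\,\ell}=1,\qquad\mbox{where}\quad \zeta_r=\prod_{s\in\bbbZ_{N+1}}a_{rs}.
\end{equation}
These matrices form $\ell^N$ disjoint tori of dimension $1+N(N-1)/2$, except that there are $2\ell$ tori when $N=1$ and $\ell$ is even. The torus on which all $\zeta_r=1$ quantises the whole hierarchy, and it is the only one containing the commutative algebra.
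\end{prop}

For $\ell=1$ and $N=2,3$ this gives the two and four parameters reported in \cite{M}. For $N=1$, $\ell=2$ there are four tori, two of which are exchanged by $S$. This agrees with the three essentially different quantisations reported in \cite{CMW3}. The simplest new family has $N=1$ and, for $i<j$,
\[
v_iv_j=\omega^{-1}v_jv_i\quad(j-i\ \mbox{even}),\qquad v_iv_j=\zeta^{(-1)^i}\omega\,v_jv_i\quad(j-i\ \mbox{odd}).
\]
It quantises the $\ell$-th flow exactly when $\zeta^\ell=1$. Commutation relations governed by a Cartan matrix go back to Feigin's lattice $W$--algebras \cite{P,EF}, and the first condition in (\ref{cartan}) defines a braiding of Cartan type \cite{AS}. Here it is a consequence of the dynamics.

\medskip
We turn to the proofs. We write $u^m$ for the decreasing monomial with exponent vector $m=\sum m_ne_n$, and $[k]_q=1+q+\dots+q^{k-1}$. Two properties of the flows follow directly from the definition of $Y_n$.

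First, $\partial_\ell u_n$ contains no $u_k$ with $k>n+\ell N$, and its only term containing $u_{n+\ell N}$ is
\begin{equation}\label{top}
Z_nu_n,\qquad Z_n=u_{n+\ell N}\cdots u_{n+2N}\,u_{n+N}.
\end{equation}
Second, the anti-automorphisms $u_n\mapsto u_{-n}$ of $\gA$ and $v_n\mapsto v_{-n}$ of $\gB$ anticommute with $\partial_\ell$. They preserve our classes of ideals, so every statement about stable ideals has a {\em mirror image}.

\begin{prop}\label{rigid}
A segmental ideal that is stable under {\rm(\ref{flow})(i)} has the form $\gJ_\omega$.
\end{prop}

\noindent{\bf Proof.} Put $Q=\gA/\gJ$ and $D=\partial_\ell$. For an interval $I$, finite or not, let $Q_I$ be the subalgebra generated by $u_n$, $n\in I$. It has both ordered bases.

\smallskip
{\em Step 1: $u_jQ=Qu_j$ for all $j$.} Let $y=u_j$ and $Z=Z_j$. The algebra $Q$ is a free right $Q_{\le j}$--module on the decreasing monomials in $u_n$, $n>j$. Let $\pi:Q\to Q_{\le j}$ be the coefficient of $Z$. This map is right $Q_{\le j}$--linear and vanishes on $Q_{<j+\ell N}$.

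For $i<j$, expand $yu_i=\sum_{p\ge0}F_p\,y^p$ in increasing monomials, with $F_p\in Q_{<j}$. Applying $\pi D$ and using (\ref{top}), we get
\[
yu_i=\sum_{p\ge1}\sum_{s=0}^{p-1}\pi(F_p\,y^sZ)\,y^{p-s}\in Q_{\le j}\,y .
\]
Hence $yQ_{\le j}\subseteq Q_{\le j}\,y$. Both spaces are complements to $Q_{<j}$ in $Q_{\le j}$, so they coincide. The mirror statement is $yQ_{\ge j}=Q_{\ge j}\,y$, and together these give $yQ=Qy$.

\smallskip
{\em Step 2: consequences.} The two-sided ideal $u_j^kQ=Q_{\ge j}\,u_j^k\,Q_{<j}$ is spanned by the $u^m$ with $m_j\ge k$. So a word with exponent vector $m$ is a combination of the $u^{m'}$ with $m'\ge m$ componentwise. In particular, for $i<j$,
\begin{equation}\label{rel}
u_iu_j=\omega_{ij}u_ju_i+\sum_{\rho>0}\gamma^\rho_{ij}\,u^{e_i+e_j+\rho},
\end{equation}
with $\rho$ supported in $[i,j]$. Here $\omega_{ij}\neq0$, because increasing monomials span $Q$ and $u_iu_j$ is the only one whose expansion can contain $u_ju_i$. We must show that all $\gamma^\rho_{ij}$ vanish.

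By (\ref{rel}), components of lowest degree multiply as in $\gA/\gJ_\omega$. Therefore $Q$ is a domain, and so is its quotient by any set of generators. The derivation $D$ descends to these quotients, since $Du_n\in u_nQ$. We identify $Q_{[i,j]}$ with the quotient by all generators outside $[i,j]$.

For a monomial $X$, the rule $wX=X\phi_X(w)$ defines an automorphism $\phi_X$ of $Q$. Since $Q/u_nQ$ is a domain, $\phi_{u_k}$ maps $u_nQ$ onto itself for $k\ne n$, and this is clear for $k=n$. So $\phi_X$ induces an automorphism of each of the above quotients. On the quotient $\bbbC[u_n]$ it preserves the ideal $(u_n)$, and therefore multiplies $u_n$ by a constant.

\smallskip
{\em Step 3: the case $j=i+1$.} After a shift we may take $i=0$. Put $x=u_0$, $y=u_1$, $H=x+y$, $\omega=\omega_{01}$ and $A=Q_{[0,1]}$. A bar denotes the projection $Q\to A$. The derivation $d$ induced by $D$ on $A$ is
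\[
dx=-dy=yH^{\ell-1}x .
\]
Let $E=xy-\omega yx$. Since $xy=\phi_x^{-1}(y)x$, Step 2 gives $E\in x^2A$. Suppose that $E\ne0$. Then
\[
E\equiv f(y)x^k,\qquad k\ge2,\qquad f=\sum_{p\ge1}f_py^p\ne0,
\]
where $\equiv$ denotes congruence modulo $x^{k+1}A$. Note that $x^sy-\omega^syx^s\in x^{s+1}A$ for all $s$. We derive a contradiction in four stages.

(1) The identity $dw=yH^{\ell-1}w-wH^{\ell-1}x$ holds for $w=xy$ and for $w=yx$, hence for $w=E$. So $dE\equiv y^\ell fx^k$. On the other hand, $d(fx^k)\equiv[k]_{\omega^\ell}\,y^\ell fx^k$. Thus
\begin{equation}\label{s1}
[k]_{\omega^\ell}=1,\qquad\mbox{and therefore}\qquad \omega^\ell\neq1,\quad\omega^{k\ell}=\omega^\ell .
\end{equation}

(2) Let $Z=Z_1$, and let $\Phi$ be the automorphism of $A$ induced by $\phi_Z$. Projecting $yZ=Z\phi_Z(y)$ to $Q_{\ge1}$ and cancelling $Z$ shows that $\phi_Z(y)\in Q_{\ge1}$. By Step 2, $\Phi(y)=\mu y$ for a constant $\mu$.

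Take $\pi$ from Step 1 with $j=1$. Then $\pi(Zw)=w$ for $w\in Q_{\le1}$, and $\pi(Zw)=0$ for $w\in u_nQ$, $n>1$. Hence $\overline{\pi(Zw)}=\bar w$ for all $w\in Q$. Write $xy=\sum_{p\ge1}y^pF_p(x)$, apply $\pi D$ and project to $A$. The result is
\[
\Phi(x)\,y=\sum_{p\ge1}[p]_\mu\,y^pF_p(x).
\]
Subtracting $xy$, we find that $\xi=\Phi(x)-x$ satisfies
\begin{equation}\label{s2}
\xi\equiv h(y)x^k,\qquad \omega^kyh=\sum_{p\ge1}([p]_\mu-1)f_py^p .
\end{equation}

(3) Write $DZ=ZW$. For $n=1+sN$, $s\ge1$, we have $\bar Y_{n+N}=0$, while $\bar Y_{n-1}$ equals $yH^{\ell-1}$ for $s=1$ and vanishes for $s>1$. Hence $\bar W=-yH^{\ell-1}$. Apply $D$ to $HZ=Z\phi_Z(H)$, cancel $Z$ and project to $A$. Since $dH=0$, this gives $d'\Phi(H)=0$, where $d'=d+[\bar W,\,\cdot\,]$. One computes $d'x=xyH^{\ell-1}$ and $d'y=-yxH^{\ell-1}$, so
\[
(xy-\mu yx)H^{\ell-1}+d'\xi=0 .
\]
Modulo $x^2A$ this says that $\mu=\omega$. Modulo $x^{k+1}A$ it then says that
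\[
\omega^{k(\ell-1)}y^{\ell-1}f+\omega^\ell[k]_{\omega^\ell}\,y^\ell h=0,
\]
which by (\ref{s1}) means $\omega^kyh=-f$. Comparison with (\ref{s2}) gives $[p]_\omega f_p=0$ for all $p$. Thus $f(\omega y)=f(y)$.

(4) We now compute $\Phi(E)$ in two ways:
\begin{gather*}
\Phi(E)\equiv f(\omega y)x^k=fx^k,\\
\Phi(E)=\omega(E+\xi y-\omega y\xi)\equiv\omega\big(f+(\omega^k-\omega)yh\big)x^k=\omega^{2-k}fx^k .
\end{gather*}
So $\omega^k=\omega^2$. Together with $\omega^{k\ell}=\omega^\ell$ this gives $\omega^\ell=1$, contrary to (\ref{s1}). Hence $E=0$.

\smallskip
{\em Step 4: the case $j-i\ge2$.} We use induction on $j-i$ and work in the quotient $Q_{[i,j]}$. Put $x=u_i$, $z=u_{j-1}$, $y=u_j$. All pairs of generators other than $x,y$ quasi-commute. Suppose that some $\gamma_{ij}^\rho\ne0$. Let $R$ be the set of such $\rho$ whose total degree takes the least value $\delta$.

Sort a word with exponent vector $m$ by adjacent transpositions. Its component of degree $|m|+\delta$ is then seen to be a combination of the $u^{m+\rho}$, $\rho\in R$. This component vanishes unless some $x$ stands to the left of some $y$.

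The relation $D(xz-\omega_{i,j-1}zx)=0$ is a combination of words of length $\ell+2$. Those containing both $x$ and $y$ contain $z$ at most $\ell$ times, with equality only for permutations of $xyz^\ell$. In our quotient every word of $Dx$ ends in $x$, and the only permutation of $yz^\ell$ in $Dz$ is $yz^\ell$ itself. So the only permutation of $xyz^\ell$ that occurs with $x$ to the left of $y$ is $xyz^\ell$, and its coefficient is $1$.

Choose $\rho\in R$ with $\rho_{j-1}$ maximal. The monomial $u^{e_i+\ell e_{j-1}+e_j+\rho}$ can then arise only from the word $xyz^\ell$, in which its coefficient is a nonzero multiple of $\gamma^\rho_{ij}$. This is a contradiction.

Thus $\gJ\supseteq\gJ_\omega$. The two quotients have the same basis, so $\gJ=\gJ_\omega$. \hfill$\square$

\medskip
For quasi-commutative ideals we use an elementary criterion, which is a form of the known description of derivations of quantum affine spaces \cite{AC}. It applies to both systems (\ref{flow}). In the quotient algebra write
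\[
Y_n=\sum_{|m|=\ell}P_n(m)\,u^m .
\]
For a word $X$ in the generators, define constants by $Xu^m=\chi_X(m)\,u^mX$ and $\partial_\ell X=\sum_mc_X(m)\,u^mX$. In particular,
\[
c_{u_n}=P_{n+N}-\chi_{u_n}P_{n-1},\qquad c_{v_n}=P_n-\chi_{v_n}P_{n-1}.
\]
By the Leibniz rule, the affine maps $g^m_X(t)=\chi_X(m)\,t+c_X(m)$ satisfy $g^m_{XX'}=g^m_X\circ g^m_{X'}$. The monomials $u^m$ are linearly independent, in the case (ii) as well. Hence {\em the ideal is stable if and only if, for each $m$, the maps $g^m_X$ of the generators commute}, that is,
\begin{equation}\label{crit}
c_X(1-\chi_{X'})=c_{X'}(1-\chi_X)\qquad\mbox{for all generators }X,X'.
\end{equation}

\noindent{\bf Proof of Proposition \ref{main}.} By Proposition \ref{rigid}, a stable segmental ideal is some $\gJ_\omega$. Write $c_n,\chi_n$ for $c_{u_n},\chi_{u_n}$. Fix $b\in\bbbZ$ and put $\lambda=\omega_{b,b+1}$.

For $m=(\ell-1)e_{b+1}+e_b$, the words involved are $u_{b+1}^{\ell-1-s}u_bu_{b+1}^s=\lambda^su^m$. They give
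\[
P_b=1,\qquad P_n=[\ell]_\lambda\ \ (b<n<b+N),\qquad P_{b+N}=[\ell-1]_\lambda ,
\]
and $P_n=0$ otherwise. So $\chi_{b+1}=-c_{b+1}=\lambda^{-1}$, and (\ref{crit}) yields $\chi_n=1+(\lambda-1)c_n$. Consequently $\chi_n(m)$ equals $1$ for $n<b-N$, equals $\lambda$ for $n=b-N$, and equals $\lambda^\ell$ for $b-N<n<b$.

For $m'=\ell e_{b+1}$ we have $c_n=0$ for $n\le b-N$, $c_n=1$ for $b-N<n\le b$, and $\chi_b=\lambda^\ell$. By (\ref{crit}), $\chi_n(m')=\omega_{n,b+1}^\ell$ equals $1$ for $n\le b-N$ and $\lambda^\ell$ for $b-N<n\le b$.

Dividing, we find that for $n<b$ the ratio $\omega_{n,b}/\omega_{n,b+1}$ equals $\lambda$ if $n=b-N$, and $1$ otherwise. Together with the mirror image, this gives
\begin{align*}
\omega_{ij}&=\omega_{i,i+1}=\omega_{j-1,j}&&(0<j-i\le N),\\
\omega_{ij}&=\frac{\omega_{i,i+1}}{\omega_{i+N,i+N+1}}=\frac{\omega_{j-1,j}}{\omega_{j-N-1,j-N}},\qquad\omega_{ij}^\ell=1&&(j-i>N).
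\end{align*}
If $N\ge2$, the first line with $j=i+2$ makes $\omega_{n,n+1}$ constant, and we obtain (a). If $N=1$, the second line shows that $\omega_{ij}$ is a constant $\epsilon$ for $j-i>1$, with $\epsilon=\omega_{n,n+1}/\omega_{n+1,n+2}=\epsilon^{-1}$ and $\epsilon^\ell=1$. This is (a), or (b) with even $\ell$.

The converse consists of the results of \cite{CMW1,CMW3} stated above. For completeness we check (a), extending the count made for $N=1$ in \cite{CMW2}. As (\ref{crit}) is a Laurent polynomial identity, we may take $\omega$ transcendental. Put $\sigma_n=m_{n-N+1}+\dots+m_n$.

Each word of $Y_n$ is obtained uniquely from an arbitrary word in the indices $n-N+1,\dots,n$ as follows. Insert $k=n+1,n+2,\dots$ in turn, in blocks immediately before indices $\ge k-N$. Then insert $k=n-N,n-N-1,\dots$ in turn, in blocks immediately after indices $\le k+N$. In terms of Gaussian coefficients, this gives
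\[
P_n=\binom{\sigma_n}{m_{n-N+1},\dots,m_n}_{\!\omega}\ \prod_{k>n}\binom{\sigma_{k-1}+m_k-1}{m_k}_{\!\omega}\ \prod_{k\le n-N}\binom{\sigma_{k+N}+m_k-1}{m_k}_{\!\omega}.
\]
So $P_n=0$ if $\sigma_n=0$, and $[\sigma_{n-1}]_\omega P_n=[\sigma_n]_\omega P_{n-1}$. If $\{n:\sigma_n>0\}$ is an interval, then $P_n=\kappa(1-\omega^{\sigma_n})$ with $\kappa$ independent of $n$. Otherwise the support of $m$ has a gap longer than $N$, and the same formula holds with $\kappa=0$. Since $\chi_n=\omega^{\sigma_{n+N}-\sigma_{n-1}}$, we get $c_n=\kappa(1-\chi_n)$, and (\ref{crit}) follows. \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{mod}.} For monomials in the quotient algebra, define $\Omega$ by $XX'=\Omega(X,X')X'X$. We claim that stability is equivalent to the following two conditions:
\begin{itemize}
\item[(A)] the constants $\omega_{ij}=\Omega(u_i,u_j)$ are among those listed in Proposition \ref{main};
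\item[(B)] for $k>n$, the constant $\Omega(v_n,u_k)=q_{nk}\cdots q_{n,k+N}$ is an $\ell$-th root of unity independent of $k$.
\end{itemize}
Suppose that the ideal is stable. The maps $g^m_{u_n}=g^m_{v_{n+N}}\circ\dots\circ g^m_{v_n}$ commute, which gives (A). For $m=\ell e_b$ and for $m=(\ell-1)e_{b+1}+e_b$ we have $c_{v_b}=1$, and $c_{v_n}=0$ for $n<b$. By (\ref{crit}),
\[
\Omega(v_n,u_b)^\ell=\Omega(v_n,u_{b+1})^{\ell-1}\,\Omega(v_n,u_b)=1\qquad(n<b),
\]
which gives (B).

Conversely, assume (A) and (B), and let $b$ be the least index in the support of $m$. For $n<b$ we have $c_{v_n}=0$ and, by (B), $\chi_{v_n}=1$. Thus $g^m_{v_n}$ is the identity for $n<b$. By induction on $n$, every $g^m_{v_n}$ lies in the group generated by the $g^m_{u_k}$. This group is abelian by (A), which proves the claim.

By (B) and its mirror image, the constants $q_{ij}$, $i<j$, of a stable ideal have period $N+1$ in each index. So we may assume that $q_{ij}=a_{ij}$, and then (B) reads $\zeta_r^\ell=1$. For an interval $I$ put $\Pi I=\prod_{r,s\in I}a_{rs}$, with $\Pi\emptyset=1$. Let $\epsilon=\prod_r\zeta_r$, which is the value of $\Pi$ on intervals of $N+1$ points. The product of the $q_{rs}$ over any square $I\times I$ is $1$, so
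\[
\omega_{ij}=\frac{\epsilon}{\Pi[j,i+N]}\quad(i<j).
\]
Also, by inclusion and exclusion,
\[
a_{rs}a_{sr}=\frac{\Pi[r,s]\ \Pi[r+1,s-1]}{\Pi[r+1,s]\ \Pi[r,s-1]}\quad(0<s-r\le N).
\]

By the first formula, (a) holds exactly when $\epsilon=1$ and $\Pi I=\omega^{-1}$ for $1\le|I|\le N$. By the second, this is equivalent to $a_{rs}a_{sr}=a_{rr}^{C_{rs}}$ with all $a_{rr}=\omega^{-1}$. Likewise (b) holds exactly when $N=1$, $a_{11}=-a_{00}$ and $a_{01}a_{10}=a_{00}^{-2}$. In that case $\epsilon=-1$, so (B) forces $\ell$ to be even.

Conversely, the equations $a_{rs}a_{sr}=a_{rr}^{C_{rs}}$ imply that all $a_{rr}$ are equal if $N\ge2$, and that $a_{11}=\pm a_{00}$ if $N=1$. So (A) and (B) together are equivalent to (\ref{cartan}).

Finally, fix $\epsilon$, which is $1$, or $\pm1$ when $N=1$ and $\ell$ is even. Choose arbitrary nonzero $a_{00}$ and $a_{rs}$, $1\le r<s\le N$, and arbitrary $\ell$-th roots of unity $\zeta_1,\dots,\zeta_N$. The remaining entries are then determined uniquely, and $\zeta_0=\epsilon/(\zeta_1\cdots\zeta_N)$ is an $\ell$-th root of unity. This gives the number and dimension of the tori. The $\zeta_r$ are constant on each torus, and the last assertion follows. \hfill$\square$

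\medskip
The quantum systems of Proposition \ref{mod} have a Heisenberg form whenever $a_{00}$ is not a root of unity. If $b$ is the least index in the support of $m$, then $g^m_{v_b}(t)=a_{bb}^{-m_b}t+P_b(m)$. This map has a unique fixed point $\kappa_m$, which all the $g^m_{v_n}$ must share. Hence $c_{v_n}=\kappa_m(1-\chi_{v_n})$, and
\[
\partial_\ell v_n=[H_\ell,v_n],\qquad H_\ell=\sum_{|m|=\ell}\frac{P_b(m)}{1-a_{bb}^{-m_b}}\,u^m ,
\]
where only finitely many terms contribute to each commutator. For the Volterra hierarchy, Hamiltonians of this shape were found in \cite{CMW2}.

The quasi-commutative ansatz in Proposition \ref{mod} is a real restriction, because Proposition \ref{rigid} fails for system (ii). Take $N=1$ and $\beta\in\bbbC$. Let all $v_n^2$ be central, and impose
\[
v_iv_j+v_jv_i=B_{ij},\qquad B_{ij}=\beta^{\,j-i}\,v_i^2v_{i+1}^2\cdots v_j^2\qquad(i<j).
\]
The quotient is a Clifford algebra over $\bbbC[v_n^2;\,n\in\bbbZ]$, so the ideal is segmental. In the quotient, $\partial_1v_n=v_n^2(v_{n+1}-v_{n-1})$. Hence $\partial_1(v_n^2)=v_n^2(B_{n,n+1}-B_{n-1,n})$ is central, and both sides of the relation have derivative $v_j^2B_{i,j+1}-v_i^2B_{i-1,j}$. So the ideal is stable under $\partial_1$. We have not classified all segmental ideals of the modified hierarchy, and our results do not cover non-segmental ideals or periodic closures.

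\end{document}
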